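\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathscr A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sW}{\mathsf W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ep}{\varepsilon}

\title{A criterion for Gaussian asymptotic equivalence of degenerate diffusions, with sharp thresholds for stochastic damping Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

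\begin{document}
\maketitle

\begin{abstract}
We ask when a continuous record of an ergodic diffusion is asymptotically equivalent, in Le Cam's sense, to an observation of its drift in Gaussian white noise. For exponentially ergodic diffusions with bounded design density, however degenerate and whether reversible or not, we give a criterion in terms of one number $\gamma$. It is the growth exponent of the second moments of occupation times of small boxes, whose shape is dictated by the anisotropic smoothness of the drift. If $\gamma<2$, equivalence holds locally and globally, at a polynomial rate. If $\gamma>2$, the Le Cam distance has upper limit one. For stochastic damping Hamiltonian systems we compute $\gamma$ and settle the boundary case, which yields a necessary and sufficient smoothness condition in every dimension. The equivalence is obtained by steering the observed Fisher information, through predictable corrections, to a deterministic value.
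\end{abstract}

\section{Introduction}

Many mechanical and biological systems receive noise in only some of their coordinates. The standard example is a \emph{stochastic damping Hamiltonian system}, or kinetic diffusion, in which position and velocity $Z=(X,Y)\in\R^{2d}$ solve
\begin{equation}\label{eq:kin}
\mathrm dX_t=Y_t\dd t,\qquad \mathrm dY_t=b(X_t,Y_t)\dd t+\sigma(X_t,Y_t)\dd W_t,
\end{equation}
typically with $b(x,y)=-(c(x,y)y+\nabla V(x))$ for a damping matrix $c$ and a potential $V$.

Nonparametric inference for \eqref{eq:kin} has been developed one problem at a time. Discrete and partial observations are treated in \cite{CLP1,CLP2,CPS}. For continuous observations and $d=1$, Delattre, Gloter and Yoshida \cite{DGY} found nonclassical rates for the invariant density. Dexheimer and Strauch \cite{DS} obtained such rates in all dimensions, for H\"older smoothness $\beta_1$ in $x$ and $\beta_2$ in $y$, and expressed the gain over independent data by a function $\Upsilon$. For the drift, in contrast, they reached the rate of the white noise model, assuming that the harmonic mean $\overline\beta$ of $\beta_1,\beta_2$ exceeds $d$. This raises the question whether the whole experiment is Gaussian in the limit. If it is, every decision problem with bounded loss can be solved in the Gaussian model, including constants, tests and confidence sets.

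Equivalence results of this kind begin with \cite{BL,Nu}. They were extended to multivariate regression with random design in \cite{Re}, to autoregression in \cite{GN} and to scalar diffusions in \cite{DH,DR1}. The closest work is that of Dalalyan and Rei\ss\ \cite{DR2}. They treat reversible diffusions in $\R^d$, $d\ge2$, with unit diffusion matrix, and prove local equivalence on neighbourhoods which can be attained if the drift has smoothness above $(d-1+\sqrt{2(d-1)^2-1})/2$. They leave open whether equivalence fails for rougher drifts. I know of no earlier white noise equivalence for degenerate diffusions.

Our main result, Theorem \ref{thm:main}, is a criterion which needs no ellipticity, reversibility, bracket condition or heat kernel estimate. Cut the domain into boxes of volume $v_n$ on which the drift is within $2^{-n}$ of a polynomial, and let $O_A$ be the time spent in the box $A$ during $[0,1]$. Then equivalence holds if
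\[
v_n^{-1}\sum_A\E[O_A^2]
\]
grows exponentially more slowly than $4^n$, and it fails if this quantity grows exponentially faster. The same quantity controls the variance of the histogram estimator of the invariant density. The two problems studied in \cite{DS} are thus tied together. For \eqref{eq:kin}, Theorem \ref{thm:kin} shows that
\[
\text{asymptotic equivalence holds if and only if}\quad \overline\beta>d-\Upsilon/2 ,
\]
where $\Upsilon$ is the function of \cite{DS} for nonzero velocities. If only a force $f(x)$ is unknown, the critical smoothness is $(d-1)/2$.

The difficulty is that the design, namely the path, is driven by the noise. One cannot condition on it as in regression. We spend the information in time blocks of decreasing length, and let each block correct the imbalance left by its predecessors. The result is an \emph{exactly} Gaussian experiment whose distance from the diffusion is controlled by second moments alone. Several ingredients are borrowed. Completing a stopped martingale by independent noise is due to \cite{DR1,DR2}. The triangular factorisation of a Gram matrix is from \cite{Re}, and globalisation by sample splitting is from \cite{Nu}. The feedback is related in spirit to the martingale embeddings of \cite{EMZ}. Our negative results develop the sign-guessing problem of Brown and Zhang \cite{BZ}.

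Section \ref{sec:prel} states the assumptions and verifies them for kinetic diffusions. Section \ref{sec:gen} contains the variance bound, the local theorem and the criterion. Section \ref{sec:kin} derives the thresholds for \eqref{eq:kin}. The remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:prel}

We consider a process $Z$ in a Euclidean space which solves
\begin{equation}\label{eq:sde}
\mathrm dZ_t=B(Z_t)\dd t+\Sigma(Z_t)\dd\Xi_t,\qquad \mathrm d\Xi_t=f(\xi_t)\dd t+\sigma(Z_t)\dd W_t,\qquad \xi_t=\xi(Z_t).
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $B$ is measurable and locally bounded, and $\xi$ is a continuous map into $\R^m$. The matrix $\Sigma$ is continuous and injective, so $\Xi$ can be computed from $Z$. The $d\times d$ matrix $\sigma$ is measurable, $\sigma$ and $\sigma^{-1}$ are bounded, and $a=\sigma\sigma^\top$. Only $f$ is unknown.

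Fix a compact cube $D\subset\R^m$ and $\alpha_1,\dots,\alpha_m,L>0$, and let $p_i$ be the largest integer strictly below $\alpha_i$. The parameter set $\Theta$ consists of all $f\colon D\to\R^d$, extended by zero, such that for every $i$ and all $x,x+te_i\in D$,
\[
|\partial_i^jf(x)|\le L\quad(0\le j\le p_i),\qquad |\partial_i^{p_i}f(x+te_i)-\partial_i^{p_i}f(x)|\le L|t|^{\alpha_i-p_i}.
\]
The following assumptions, with constants independent of $f\in\Theta$, form the framework $\cA$.
\begin{description}
\item[$(\cA_1)$] For every starting point, \eqref{eq:sde} has a unique non-explosive weak solution. It is a Markov process, with semigroup $P^f_t$.
\item[$(\cA_2)$] There are invariant laws $\mu_f$ and a function $\cV\ge1$ with $\mu_f(\cV)\le C$ and $\|P_t^f(z,\cdot)-\mu_f\|_{\TV}\le C\cV(z)e^{-t/C}$.
\item[$(\cA_3)$] Under $\mu_f$, the law of $\xi$ has on $D$ a density with values in $[C^{-1},C]$.
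\end{description}

Equation \eqref{eq:kin} with $b=b_0+f\circ\xi$ is of the form \eqref{eq:sde}. We study two cases. In the \emph{full model}, $\xi(x,y)=(x,y)$, and $f$ has smoothness $\beta_1$ in the coordinates of $x$ and $\beta_2$ in those of $y$. In the \emph{force model}, $\xi(x,y)=x$, and $f$ has smoothness $\beta_1$. For these models we use the following explicit conditions $\tilde\cA$.
\begin{description}
\item[$(\tilde\cA_{\rm Reg})$] $b_0$ and $\sigma$ are Lipschitz continuous, and $\sigma,\sigma^{-1}$ are bounded.
\item[$(\tilde\cA_{\rm Erg})$] There is a $C^2$ function $\cV(z)\ge1+|z|$ with $|\nabla_y\cV|=o(\cV)$ at infinity and $\mathcal L_0\cV\le-c\cV+C$, where $c>0$ and $\mathcal L_0$ is the generator for $f=0$.
\end{description}
For example, let $b_0=-c_0y-\nabla V$ with $c_0>0$, where $V\in C^2$ has bounded Hessian and $\langle x,\nabla V(x)\rangle\ge c|x|^2-C$. Then $\cV=C'+|y|^2/2+V(x)+\epsilon\langle x,y\rangle$ is admissible for small $\epsilon>0$ and large $C'$.

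\begin{lemma}\label{lem:tilde}
In both models, $\tilde\cA$ implies $\cA$, and the densities $\rho_f$ of $\mu_f$ are uniformly bounded.
\end{lemma}
\begin{proof}
We use Theorem 1.1 of \cite{CMPZ}. Let $\sigma$ be as above, and let $b$ be measurable with $|b(0)|\le C$ and $|b(z)-b(z')|\le C(1+|z-z'|)$. Then \eqref{eq:kin} is weakly well posed, and for $t\le1$ its transition density satisfies
\begin{equation}\label{eq:heat}
C^{-1}t^{-2d}e^{-CQ}\le p_t(z,z')\le Ct^{-2d}e^{-Q/C},\qquad Q=\frac{|x'-x_t|^2}{t^3}+\frac{|y'-y_t|^2}{t}.
\end{equation}
Here $(x_t,y_t)$ is the flow from $z=(x,y)$ of a mollification of the vector field $(y,b)$, and the constants depend only on $d$ and the stated bounds. By Gronwall's lemma,
\begin{equation}\label{eq:flow}
|x_t-x-ty|\le Ct^2(1+|z|),\qquad |y_t-y|\le Ct(1+|z|).
\end{equation}
All this applies uniformly to $b=b_0+f\circ\xi$.

Since $f$ is bounded, $\mathcal L_f\cV\le-c\cV/2+C$, and hence $P_1^f\cV\le e^{-c/2}\cV+C$. The lower bound in \eqref{eq:heat} gives a uniform minorisation of $P_1^f$ on every sublevel set of $\cV$. Harris' theorem, with the explicit constants of \cite{HM}, yields $(\cA_2)$. Finally, $\rho_f=\int p_1(z,\cdot)\mu_f(\mathrm dz)$. By \eqref{eq:heat} and $\mu_f(\cV)\le C$, both $\rho_f$ and its $x$-marginal are bounded above, and bounded below on compact sets.
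\end{proof}

\paragraph{Experiments and notation}
We write $\PP_f,\E_f$ for the stationary process, and $\sE_T$ for the experiment of observing $(Z_t)_{t\le T}$ under $\PP_f$, $f\in\Theta$. Total variation is the supremum over events. The deficiency $\mathfrak d(\sE,\mathsf F)$ is the infimum, over Markov kernels, of the maximal total variation error in simulating $\mathsf F$ from $\sE$. The Le Cam distance is $\Delta(\sE,\mathsf F)=\mathfrak d(\sE,\mathsf F)\vee\mathfrak d(\mathsf F,\sE)$; see \cite{LY}.

For a function $w$ on $D$ with values in the positive definite matrices, $\sW(w)$ is the white noise experiment
\[
\mathrm dU(x)=f(x)\dd x+w(x)^{-1/2}\dd\mathbb B(x),\qquad x\in D,
\]
where $\mathrm d\mathbb B$ is standard $\R^d$-valued white noise. Scalar weights stand for multiples of the identity. By sufficiency, independent observations of $\sW(w)$ and $\sW(w')$ are together equivalent to $\sW(w+w')$. The \emph{information density} $w_f$ is defined by
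\[
\int_Aw_f(x)\dd x=\E_f\big[\mathbf 1_A(\xi_0)\,a(Z_0)^{-1}\big],\qquad A\subset D.
\]
In the full model, $w_f=a^{-1}\rho_f$. By $(\cA_3)$ we can fix $\kappa>0$ with $4\kappa\preceq w_f\preceq\kappa^{-1}$ for all $f\in\Theta$. Let $\mathcal W$ be the set of measurable weights with $\kappa/2\preceq w\preceq\kappa^{-1}$.

For $n\ge0$, divide the $i$-th side of $D$ into $2^{\lceil n/\alpha_i\rceil}$ equal parts. This gives nested partitions $\cP_n$ into cells with sides of order $2^{-n/\alpha_i}$ and common volume $v_n$. Put $p=\max_ip_i$. Let $\Pi_n$ be the $L^2(D)$-projection onto the functions which are, on each cell of $\cP_n$, polynomials of degree at most $2p$ in each variable. It acts entrywise on matrices and extends to finite measures.

The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may change from line to line. They never depend on $T$, $n$, $f\in\Theta$ or $w\in\mathcal W$.

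\section{Gaussian approximation of general diffusions}\label{sec:gen}

Throughout this section we assume $\cA$.

\subsection{Variance bounds}

With $O_A=\int_0^1\mathbf 1_A(\xi_t)\dd t$, define
\begin{equation}\label{eq:gamma}
\Gamma_n=\sup_{f\in\Theta}\frac1{v_n}\sum_{A\in\cP_n}\E_f[O_A^2],\qquad \gamma=\limsup_{n\to\infty}\frac{\log_2\Gamma_n}{n}.
\end{equation}
Thus $\Gamma_n$ is the mean sojourn time in a cell divided by the volume of the cell. From $(\cA_3)$ and $\sum_AO_A\le1$ we get $c\le\Gamma_n\le v_n^{-1}$.

\begin{proposition}\label{prop:var}
Let $s\ge1$, and let $\varphi_A$, $A\in\cP_n$, be measurable functions with $|\varphi_A|\le\mathbf 1_A\circ\xi$. Then
\[
\frac1{v_n}\sum_{A\in\cP_n}\Var_f\Big(\int_0^s\varphi_A(Z_t)\dd t\Big)\lesssim(n+1)\,s\,\Gamma_n .
\]
\end{proposition}

In particular, the histogram of $(\xi_t)_{t\le T}$ on $\cP_n$ has integrated variance $O((n+1)\Gamma_n/T)$.

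\subsection{Local equivalence}

In this subsection $\gamma<2$, and we fix $\eta\in(0,1/4]$ with $\gamma<2-4\eta$. Weights are compared in the weak seminorm
\[
|w|_\delta=\sum_{n\ge0}(\delta\wedge2^{-n})\,\|\Pi_nw\|_{L^2(D)},\qquad 0<\delta\le1,
\]
which is at most $C\delta\log(e/\delta)\|w\|_{L^2(D)}$.

\begin{theorem}\label{thm:local}
Let $T$ be large, $\delta\in[T^{-1},1]$, $f_0\in\Theta$ and $w\in\mathcal W$. On any parameter set $\Theta'\subset\{f\in\Theta:\|f-f_0\|_\infty\le\delta\}$,
\[
\Delta\big(\sE_T,\sW(Tw)\big)\lesssim(\log T)^2\Big(\delta^{2\eta}+\sqrt T\sup_{f\in\Theta'}|w_f-w|_\delta\Big).
\]
\end{theorem}

The natural choice is $w=w_{f_0}$. Such neighbourhoods can be located from the data, without any smoothness assumption on the invariant density.

\begin{proposition}\label{prop:pilot}
There are $c_1,c_2>0$ such that the following holds for $\delta=T^{-c_1}$ and large $T$. In each of the experiments $\sE_{T/2}$ and $\sW(\kappa T)$ there are randomised estimators $\hat f\in\Theta$ and $\hat w\in\{w_f:f\in\Theta\}$, with finitely many values, such that for every $f\in\Theta$
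\[
\|\hat f-f\|_\infty\le\delta\quad\text{and}\quad\sqrt T\,|\hat w-w_f|_\delta\le T^{-c_2}
\]
with probability at least $1-T^{-c_2}$.
\end{proposition}

\subsection{The criterion}

Since the information density depends on $f$, the global Gaussian experiment is a compound one, as it already is for scalar diffusions \cite{DR1}. The experiment $\sG_T$ has two stages.
\begin{enumerate}
\item Observe $\sW(\kappa T)$ and compute from it a \emph{pilot} $\hat w$, a possibly randomised estimator with values in $\{w_f:f\in\Theta\}$.
\item Observe $\sW(T(\hat w-\kappa))$ with independent noise.
\end{enumerate}
The total weight is $T\hat w$. Whatever the pilot, $\sG_T$ contains $\sW(\kappa T)$ and can be simulated exactly from $\sW(T/\kappa)$.

\begin{theorem}\label{thm:main}
Assume $\cA$, and let $\gamma$ be given by \eqref{eq:gamma}.
\begin{enumerate}
\item[(a)] If $\gamma<2$, then with the pilot of Proposition \ref{prop:pilot} there is $c>0$ such that, on the whole of $\Theta$,
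\[
\Delta(\sE_T,\sG_T)=O(T^{-c}).
\]
\item[(b)] If $\gamma>2$, then for every $K>0$
\[
\limsup_{T\to\infty}\mathfrak d\big(\sW(KT),\sE_T\big)=1 .
\]
In particular, $\limsup_{T\to\infty}\Delta(\sE_T,\sG_T)=1$ for every pilot.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) Since $\Gamma_n\le v_n^{-1}$, equivalence holds for every system satisfying $\cA$ as soon as $\sum_i\alpha_i^{-1}<2$. For $m=2d$ this is the condition $\overline\beta>d$ used for the drift in \cite{DS}.

(b) In part (b) of the theorem, the diffusion achieves something that white noise cannot, even with an arbitrarily large constant factor in the observation time. Its information is concentrated on a few cells in which the path lingers. The proof does not need these visits to be typical. This is why a second moment gives the right criterion without any assumption on the geometry of the path.

(c) The theorem leaves the case $\gamma=2$ undecided in general. For kinetic diffusions it is settled below.
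\end{remark}

\section{Stochastic damping Hamiltonian systems}\label{sec:kin}

We now assume $\tilde\cA$ and put $h_i=2^{-n/\beta_i}$. The sojourn time in a cell turns out to be
\[
S_n=\begin{cases}
h_1\wedge h_2\sqrt{h_1},&\text{full model},\ d=1,\\
h_1\wedge h_2^2,&\text{full model},\ d\ge2,\\
h_1,&\text{force model}.
\end{cases}
\]

\begin{proposition}\label{prop:soj}
We have $S_n/v_n\lesssim\Gamma_n\lesssim(n+1)^2S_n/v_n$. Consequently,
\begin{equation}\label{eq:gammakin}
\gamma=\begin{cases}
\min\{1/(2\beta_1),\,1/\beta_2\},&\text{full model},\ d=1,\\
d/\beta_1+d/\beta_2-\max\{1/\beta_1,\,2/\beta_2\},&\text{full model},\ d\ge2,\\
(d-1)/\beta_1,&\text{force model}.
\end{cases}
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:kin}
In both models, there is a pilot with $\Delta(\sE_T,\sG_T)\to0$ if and only if the number \eqref{eq:gammakin} is less than $2$. If $\gamma\ge2$, then
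\begin{equation}\label{eq:neg}
\liminf_{T\to\infty}\mathfrak d\big(\sE_T,\sW(KT)\big)>0\qquad\text{for every }K>0 .
\end{equation}
This remains true if $f$ is restricted to damping terms $-\tilde c(x,y)y$ with bounded $\tilde c$ in the full model, or to gradients in the force model.
\end{theorem}

For equal smoothness $\beta$ in all directions, the theorem reads as follows. The last column shows the classical condition $\beta>m/2$ for regression \cite{Re}.
\begin{center}
\begin{tabular}{l|c|c}
unknown term & kinetic diffusion & regression\\\hline
$f(x,y)$, $d=1$ & $\beta>1/4$ & $\beta>1$\\
$f(x,y)$, $d\ge2$ & $\beta>d-1$ & $\beta>d$\\
$f(x)$ & $\beta>(d-1)/2$ & $\beta>d/2$
\end{tabular}
\end{center}

\begin{remark}
(a) Let $\Upsilon=\Upsilon(\beta_1,\beta_2,d,\ep)$, $\ep>0$, be the function of \cite[Section 3.2]{DS}. Comparing the cases shows that $\gamma=(2d-\Upsilon)/\overline\beta$ in the full model. Equivalence therefore holds exactly when $\overline\beta>d-\Upsilon/2$, that is, when their exponent $\overline\beta/(2(\overline\beta+d)-\Upsilon)$ for the invariant density exceeds $1/4$. The different exponent at zero velocity plays no role, even if $D$ meets $\{y=0\}$.

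(b) If $\gamma<2$, minimax and Bayes risks for uniformly bounded losses differ by $O(T^{-c})$ between $\sE_T$ and $\sG_T$. This holds on every subset of $\Theta$, hence under any structural constraint on damping and potential. If $\gamma>2$, Theorems \ref{thm:main} and \ref{thm:kin} show that neither of $\sE_T$ and $\sW(KT)$ asymptotically dominates the other, for any $K$.

(c) As in \cite{DR2}, the drift is unknown only on a compact set of arguments. Condition $\tilde\cA$ also excludes reference forces of superlinear growth, which \cite{DS} allows. Theorem \ref{thm:main} applies to these whenever $\cA$ can be verified.
\end{remark}

\appendix
\section{Proofs for Section \ref{sec:gen}}

We begin with three consequences of ergodicity.

\begin{lemma}\label{lem:mix}
Let $f,f'\in\Theta$, let $\Psi$ be a functional of the path on $[0,1]$ with $|\Psi|\le1$, and let $\Psi_j$ be its value on $[j,j+1]$.
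\begin{enumerate}
\item[(a)] For $r\ge1$ and $J\in\mathbb N$, $\Var_f(\sum_{j<J}\Psi_j)\lesssim J(r\,\E_f\Psi^2+e^{-r/C})$.
\item[(b)] $\|\mu_f-\mu_{f'}\|_{\TV}\lesssim\|f-f'\|_\infty^{1/2}$.
\item[(c)] Fix $K>0$. If $n\ge2$, $\Psi\ge0$, $\E_f\Psi\ge2^{-Kn}$ and $\|f-f'\|_\infty\le K/n$, then $\E_{f'}\Psi\ge c_K\E_f\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Bound the covariances at lags up to $r$ by $\E_f\Psi^2$, and the others by $(\cA_2)$.

(b) By Girsanov's theorem and Pinsker's inequality, $\mu_f=\mu_fP_t^f$ is within $C\sqrt t\|f-f'\|_\infty$ of $\mu_fP_t^{f'}$. The latter is within $Ce^{-t/C}$ of $\mu_{f'}$. Take $t=\|f-f'\|_\infty^{-1}$.

(c) Start the $f$-dynamics from $\mu_{f'}$, and let $r=\lceil C_Kn\rceil$. By $(\cA_2)$, $\Psi_r$ has mean at least $\E_f\Psi/2$ if $C_K$ is large. The density of this process on $[0,r+1]$ with respect to $\PP_{f'}$ has $L^n$-norm at most $\exp(Cn(r+1)K^2/n^2)$, which is bounded in $n$. H\"older's inequality gives $\E_f\Psi\le C_K'(\E_{f'}\Psi)^{1-1/n}$. It remains to note that $(\E_f\Psi)^{1/(n-1)}\ge2^{-2K}$.
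\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Apply Lemma \ref{lem:mix}(a) to $\Psi=\int_0^1\varphi_A(Z_t)\dd t$, which satisfies $|\Psi|\le O_A$. Choose $r\asymp n+1$ so large that $v_n^{-2}e^{-r/C}\le1$, and recall that $\Gamma_n\ge c$. The integral over $[\lfloor s\rfloor,s]$ has second moment at most $\E_fO_A^2$.
\end{proof}

\paragraph{Setting for the positive results}
Let $\gamma<2$. Put $\ell=\log T$, $N=\lceil\log_2T\rceil$, $\delta_n=\delta\wedge2^{-n}$ and $\overline\Gamma_n=2^{(2-4\eta)n}$. Then
\begin{equation}\label{eq:sum}
(n+1)\Gamma_n\lesssim\overline\Gamma_n,\qquad\sum_{j\le n}\overline\Gamma_j\lesssim\overline\Gamma_n,\qquad\sum_{n\ge0}\delta_n\overline\Gamma_n^{1/2}\lesssim\delta^{2\eta}.
\end{equation}
Let $V_n$ be the space of $\R^d$-valued functions which are, on each cell of $\cP_n$, polynomials of degree at most $p$ in each variable. Given $w\in\mathcal W$, we use the inner product $\langle u,u'\rangle=\int_Du^\top wu'$ and its norm $\|\cdot\|$. Let $P_n$ be the orthogonal projection onto $V_n$, let $P_{-1}=0$, and write $u_n=(P_n-P_{n-1})u$.

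Equivalence of norms on polynomials gives
\begin{equation}\label{eq:norm}
v_n\sup_A|u|^2\asymp\int_Au^\top wu\qquad(u\in V_n,\ A\in\cP_n).
\end{equation}
As $P_n$ acts cell by cell, it is therefore uniformly bounded in the supremum norm.

Let $g=f-f_0$ with $f,f_0\in\Theta$ and $\|g\|_\infty\le\delta$. On a cell of $\cP_n$, let $I_i$ be polynomial interpolation of degree $p$ in direction $i$. These operators are uniformly bounded, and $g-I_1\cdots I_mg=\sum_iI_1\cdots I_{i-1}(g-I_ig)$ is $O(2^{-n})$ by Taylor's formula. Hence
\begin{equation}\label{eq:approx}
\|g-P_ng\|_\infty\lesssim2^{-n},\qquad\|g_n\|_\infty\lesssim\delta_n .
\end{equation}
For $u\in V_n$, products of components of $u$ and $g_n$ lie in the range of $\Pi_n$. So, for every finite matrix-valued measure $\lambda$ on $D$,
\begin{equation}\label{eq:pair}
\Big|\int_Du^\top\mathrm d\lambda\,g_n\Big|\lesssim\delta_n\|u\|\,\|\Pi_n\lambda\|_{L^2}.
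\end{equation}
For a time interval $I$ of length $s\ge1$, let $\nu_I(A)=\int_I\mathbf 1_A(\xi_t)a(Z_t)^{-1}\dd t$. The range of $\Pi_n$ has an orthonormal basis whose elements are supported in single cells and are $O(v_n^{-1/2})$. Proposition \ref{prop:var} thus gives
\begin{equation}\label{eq:nu}
\E_f\|\Pi_n(\nu_I-sw_f)\|_{L^2}^2\lesssim s\overline\Gamma_n .
\end{equation}

\begin{lemma}\label{lem:chol}
Let $M$ be self-adjoint on $V_N$ with $c\preceq M\preceq C$. There is an operator $R$, depending continuously on $M$, such that $R^*R=M$ and
\[
\|(R-\mathrm{Id})u\|\lesssim\sum_{n\le N}\|P_n(M-\mathrm{Id})u_n\|,\qquad u\in V_N .
\]
\end{lemma}
\begin{proof}
Let $M_n$ be the compression of $M$ to $V_n=V_{n-1}\oplus(V_n\ominus V_{n-1})$. Put $R^{(0)}=M_0^{1/2}$ and define recursively
\[
M_n=\begin{pmatrix}M_{n-1}&E\\E^*&G\end{pmatrix},\qquad
R^{(n)}=\begin{pmatrix}R^{(n-1)}&(R^{(n-1)*})^{-1}E\\0&\tilde G^{1/2}\end{pmatrix},\qquad \tilde G=G-E^*M_{n-1}^{-1}E .
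\]
Then $R^{(n)*}R^{(n)}=M_n$, and $R=R^{(N)}$ agrees with $R^{(n)}$ on $V_n$. For $u\in V_n\ominus V_{n-1}$ we have $\|(R^{(n-1)*})^{-1}Eu\|\lesssim\|Eu\|$ and
\[
\|(\tilde G^{1/2}-\mathrm{Id})u\|\le\|(\tilde G-\mathrm{Id})u\|\lesssim\|(G-\mathrm{Id})u\|+\|Eu\| .
\]
Since $P_n(M-\mathrm{Id})u=(Eu,(G-\mathrm{Id})u)$, the claim follows by summing over $n$.
\end{proof}

Below, the \emph{error} of a kernel at $f$ is its total variation error under the parameter $f$. We always assume that $T$ is large and $\delta\in[T^{-1},1]$.

\begin{lemma}\label{lem:weight}
Let $w,w'\in\mathcal W$. There are kernels in both directions between $\sW(Tw)$ and $\sW(Tw')$, depending only on $T,f_0,w,w'$, with error $O(\sqrt T|w-w'|_\delta+T^{-1/2})$ at every $f$ with $\|f-f_0\|_\infty\le\delta$.
\end{lemma}
\begin{proof}
Subtract $f_0$ and replace $g$ by $P_Ng$ in both experiments. By \eqref{eq:approx} this costs $O(T^{-1/2})$. Define $M$ on $V_N$ by $\langle u,Mu'\rangle=\int_Du^\top w'u'$, and take $R$ from Lemma \ref{lem:chol}. By sufficiency, the two experiments reduce to observing $\sqrt TP_Ng+\zeta$ and $\sqrt TRP_Ng+\zeta$, with $\zeta$ standard Gaussian in $V_N$. By Lemma \ref{lem:chol} and \eqref{eq:pair}, the two means differ by $O(\sqrt T|w-w'|_\delta)$.
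\end{proof}

Theorem \ref{thm:local} is contained in the next result.

\begin{proposition}\label{prop:key}
Let the path start from $\mu_f$, or from a known point $z$ with $\cV(z)\le T$. There are kernels in both directions between the observation of the path on $[0,T]$ and $\sW(Tw)$, depending only on $T,f_0,w$ and $z$, with error
\[
O\big(\ell^2(\delta^{2\eta}+\sqrt T|w_f-w|_\delta)\big)
\]
at every $f$ with $\|f-f_0\|_\infty\le\delta$. Moreover, for a deterministic $S\ge cT/\ell$, the path on $[0,S]$ is simulated from $\sW(Tw)$ with error $O(\ell^2\delta^{2\eta})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mix}(b), replacing the initial law $\mu_f$ by $\mu_{f_0}$ costs $O(\delta^{1/2})$. Also $\mu_{f_0}(\cV>T)\lesssim1/T$. So it suffices to treat a known starting point $z$. The construction below is measurable in $z$.

\medskip\noindent\emph{Step 1: blocks.}
Let $q=1/(C_1(N+1))$, where $C_1\ge2$ is fixed below. Put $\tau_k=T(1-q)^k$ and $s_k=\tau_k-\tau_{k+1}=q\tau_k$. Let $k^*$ be the last index with $\tau_{k^*}\ge\ell^2$. Then $k^*\lesssim\ell^2$, $\tau_{k^*}\le2\ell^2$, and $s_k\ge1$ for $k<k^*$. With $t_k=\tau_{k^*}+T-\tau_k$, the blocks $I_k=[t_k,t_{k+1})$, $k<k^*$, have lengths $s_k$ and cover $[t_0,T)$.

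Let $C_0$ be twice the upper bound in $(\cA_3)$. For $t\in I_k$ with $\xi_t\in A\in\cP_n$, put $\chi_n(t)=1$ if the time spent in $A$ during $[t_k,t]$ is less than $C_0s_kv_n$. Put $\chi_n(t)=0$ otherwise. Define random linear maps from $V_N$ to $L^2(I_k;\R^d)$ by
\[
(H_ku)(t)=\sigma(Z_t)^{-1}u(\xi_t),\qquad(\tilde H_ku)(t)=\sigma(Z_t)^{-1}\sum_{n\le N}\chi_n(t)u_n(\xi_t),\qquad F_k=H_k-\tilde H_k .
\]
Thus the level-$n$ component is switched off in a cell once that cell has been overused. By the Cauchy--Schwarz inequality and \eqref{eq:norm}, on every path
\begin{equation}\label{eq:budget}
\|\tilde H_ku\|^2\le C(N+1)\sum_{n\le N}\sum_{A\in\cP_n}C_0s_kv_n\sup_A|u_n|^2\le\tfrac12\tau_k\|u\|^2,
\end{equation}
provided $C_1$ is large. Hence $M_k=(\tau_k-\tilde H_k^*\tilde H_k)/\tau_{k+1}$ satisfies $1/2\preceq M_k\preceq2$. Let $R_k$ be its factor from Lemma \ref{lem:chol}. It is known at time $t_{k+1}$, and
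\[
\tau_k\|u\|^2=\|\tilde H_ku\|^2+\tau_{k+1}\|R_ku\|^2 .
\]
Define $\cJ_k\colon V_N\to L^2([t_k,T];\R^d)\oplus V_N$ by backward recursion:
\[
\cJ_{k^*}u=\sqrt{\tau_{k^*}}\,u,\qquad\cJ_ku=(\tilde H_ku,\ \cJ_{k+1}R_ku).
\]
By induction, on every path,
\begin{equation}\label{eq:iso}
\|\cJ_ku\|^2=\tau_k\|u\|^2 .
\end{equation}
Write $\cJ_0u=(\phi^u,\psi^u)$, and extend $\phi^u$ by zero to $[0,t_0)$. On $I_k$ we have $\phi^u=\tilde H_kR_{k-1}\cdots R_0u$, so $\phi^u$ is progressively measurable.

\medskip\noindent\emph{Step 2: an exactly Gaussian experiment.}
Adjoin to the path an independent standard Gaussian vector $\zeta\in V_N$. Let $\mathbb Q$ be the joint law under the parameter $f_0$. Under $\mathbb Q$, the observable process $\mathrm dW^0=\sigma(Z_t)^{-1}(\mathrm d\Xi_t-f_0(\xi_t)\dd t)$ is a Brownian motion. Define a statistic $\mathcal S\in V_N$ by
\[
\langle\mathcal S,u\rangle=\int_0^T\phi^u_t\cdot\mathrm dW^0_t+\langle\psi^u,\zeta\rangle .
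\]
Integrate first over $\zeta$, and then use \eqref{eq:iso} and Novikov's criterion. This shows that $\exp(\langle\mathcal S,u\rangle-T\|u\|^2/2)$ has $\mathbb Q$-mean one for every $u\in V_N$. It is therefore the density of a law $\mathbb Q_u$. For the family $(\mathbb Q_u)$ the statistic $\mathcal S$ is sufficient, and it has law $N(Tu,T\,\mathrm{Id})$ under $\mathbb Q_u$. So this family is exactly equivalent to $\sW(Tw)$ with signal $u$.

From now on let $u=P_Ng$. In $\sW(Tw)$, replacing $g$ by $u$ costs $O(T^{-1/2})$. It remains to compare $\mathbb Q_u$ with the true law of $(Z,\zeta)$. By Girsanov's formula, the Kullback--Leibler divergence of the true law from $\mathbb Q_u$ equals
\[
\tfrac12\E_f^z[\mathcal D^2],\qquad\mathcal D^2=\int_0^T|\sigma(Z_t)^{-1}g(\xi_t)-\phi_t^u|^2\dd t+\|\psi^u\|^2,
\]
where $\E_f^z$ refers to the start in $z$. By Pinsker's inequality it suffices to bound $(\E_f^z\mathcal D^2)^{1/2}$.

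\medskip\noindent\emph{Step 3: telescoping.}
We have $\cJ_ku=(\tilde H_ku,\ \cJ_{k+1}u+\cJ_{k+1}(R_k-\mathrm{Id})u)$. By \eqref{eq:iso}, the last term has norm exactly $\sqrt{\tau_{k+1}}\|(R_k-\mathrm{Id})u\|$. In other words, later blocks do not amplify an error. Iterating, we obtain
\begin{equation}\label{eq:tele}
\mathcal D\le C(\ell\delta+T^{-1/2})+\sum_{k<k^*}e_k,\qquad e_k=\|F_ku\|+\sqrt{\tau_{k+1}}\,\|(R_k-\mathrm{Id})u\| .
\end{equation}
The first term accounts for the interval $[0,t_0)$, for $\cJ_{k^*}u$ and for $g-u$.

The sum in \eqref{eq:tele} depends only on the path after time $t_0\ge\ell^2$, and it is at most $C\ell^2\sqrt T$. By $(\cA_2)$ and $\cV(z)\le T$, its second moments under $\E_f^z$ and $\E_f$ differ by at most $1/T$. We may therefore work with the stationary process.

\medskip\noindent\emph{Step 4: one block.}
We drop the index $k$. For $A\in\cP_n$, let $O$ be the time spent in $A$ during $I$. The time in $A$ during which $\chi_n=0$ is $\Lambda_A=(O-C_0sv_n)_+$. Since $\E_fO\le C_0sv_n/2$,
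\[
\Lambda_A\le|O-\E_fO|\qquad\text{and}\qquad\Lambda_A\le\frac{2(O-\E_fO)^2}{C_0sv_n}.
\]
Proposition \ref{prop:var} yields
\begin{equation}\label{eq:lost}
\E_f\sum_{A\in\cP_n}\Lambda_A\lesssim\overline\Gamma_n,\qquad\E_f\sum_{A\in\cP_n}\Lambda_A^2/v_n\lesssim s\overline\Gamma_n .
\end{equation}
With \eqref{eq:approx}, the first bound gives
\begin{equation}\label{eq:F}
\E_f\|Fg_n\|^2\lesssim\delta_n^2\overline\Gamma_n .
\end{equation}
Next, we use the identity
\[
\tau_{k+1}(\mathrm{Id}-M)=\tilde H^*\tilde H-s=(H^*H-s)-\tilde H^*F-F^*H
\]
and bound the three terms after applying them to $g_n$ and projecting on $V_n$. By \eqref{eq:pair} and \eqref{eq:nu},
\[
\E_f\|P_n(H^*H-s)g_n\|^2\lesssim\delta_n^2\big(s\overline\Gamma_n+s^2\|\Pi_n(w_f-w)\|_{L^2}^2\big).
\]
By \eqref{eq:budget} and \eqref{eq:F}, $\E_f\|\tilde H^*Fg_n\|^2\lesssim\tau\delta_n^2\overline\Gamma_n$. Finally, for $u'\in V_n$, the Cauchy--Schwarz inequality and \eqref{eq:norm} give
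\[
|\langle Fu',Hg_n\rangle|\lesssim\delta_n\sum_{j\le n}\sum_{A\in\cP_j}\Lambda_A\sup_A|u'_j|\lesssim\delta_n\|u'\|\Big(\sum_{j\le n}\sum_{A\in\cP_j}\Lambda_A^2/v_j\Big)^{1/2}.
\]
Thus $\E_f\|P_nF^*Hg_n\|^2\lesssim s\delta_n^2\overline\Gamma_n$, by \eqref{eq:lost} and \eqref{eq:sum}.

We insert these bounds into Lemma \ref{lem:chol}. Since $s\le\tau\le T$ and $\tau_{k+1}\ge\tau/2$, we get
\[
(\E_fe_k^2)^{1/2}\lesssim\sum_{n\le N}\delta_n\big(\overline\Gamma_n^{1/2}+\sqrt T\|\Pi_n(w_f-w)\|_{L^2}\big)\lesssim\delta^{2\eta}+\sqrt T|w_f-w|_\delta .
\]
Summing over the $O(\ell^2)$ blocks proves the first assertion.

For the second, take $S=t_1\ge qT$ and compare only the laws of the path on $[0,S]$. Their divergence involves only the interval $[0,t_0)$, the remainder $g-u$ and $F_0u$. It is bounded by \eqref{eq:F} and \eqref{eq:sum}, and $w_f-w$ does not appear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
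\emph{The diffusion experiment.} Choose $n$ with $v_n\asymp T^{-1/8}$. On $A\in\cP_n$, put
\[
\tilde f=\int_0^{T/2}\mathbf 1_A(\xi_t)\dd\Xi_t\Big/\int_0^{T/2}\mathbf 1_A(\xi_t)\dd t .
\]
By Proposition \ref{prop:var}, $\Gamma_n\le v_n^{-1}$ and Chebyshev's inequality, all denominators exceed $cTv_n$ with probability $1-O(T^{-1/4})$. The squares of the martingale parts of the numerators have total mean $O(T)$. So these parts are all at most $T^{5/8}$ with probability $1-O(T^{-1/4})$. The oscillation of $f$ on a cell is $O(T^{-c})$. Hence $\|\tilde f-f\|_\infty=O(T^{-c})$ with probability $1-O(T^{-1/4})$. Let $\hat f$ be a nearest point to $\tilde f$ in a finite $T^{-1}$-net of $\Theta$ for the supremum norm, and choose $c_1$ small.

Given the path on any interval $[0,S]$ with $S\ge cT/\ell$, \eqref{eq:nu} and \eqref{eq:sum} yield
\[
\E_f|S^{-1}\nu_{[0,S]}-w_f|_\delta\lesssim S^{-1/2}\delta^{2\eta}.
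\]
The set $\{w_f:f\in\Theta\}$ is totally bounded for $|\cdot|_\delta$. Let $\hat w$ be a nearest point to $S^{-1}\nu_{[0,S]}$ in a finite $T^{-1}$-net of this set. By Markov's inequality, $\sqrt T|\hat w-w_f|_\delta\lesssim\ell\delta^\eta$ with probability $1-O(\delta^\eta)$.

\emph{The white noise experiment.} Split $\sW(\kappa T)$ into two independent copies of $\sW(\kappa T/2)$. From the first copy, construct $\hat f$ as before, using $\tilde f=U(A)/v_n$ on $A$. To the second copy apply the last assertion of Proposition \ref{prop:key}, with $f_0=\hat f$ and $w=\kappa/2$. On the event $\|\hat f-f\|_\infty\le\delta$, this produces a path on $[0,S]$ whose law is within $O(\ell^2\delta^{2\eta})$ of $\PP_f$. Compute $\hat w$ from that path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\sE'$ be the observation of the path on $[0,T/2]$, and let $\hat f',\hat w'$ be its estimators from Proposition \ref{prop:pilot}. Let $\mathsf U=\sW(\kappa T)$ be independent of $\sE'$, with estimators $\hat f,\hat w$. Write $\approx$ for Le Cam distance $O(T^{-c})$ and $\equiv$ for exact equivalence. Then
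\begin{align*}
\sE_T&\approx\big(\sE',\ \sW(T\hat w'/2)\big)\equiv\big(\sE',\ \mathsf U,\ \sW(T(\hat w'-2\kappa)/2)\big)\\
&\approx\big(\sE',\ \mathsf U,\ \sW(T(\hat w-2\kappa)/2)\big)\\
&\approx\big(\sW(T\hat w/2),\ \mathsf U,\ \sW(T(\hat w-2\kappa)/2)\big)\equiv\sG_T .
\end{align*}
For the first approximation, condition on $\sE'$ and apply Proposition \ref{prop:key} to the second half of the path. The centre is $\hat f'$ and the starting point is $Z_{T/2}$, which satisfies $\cV(Z_{T/2})\le T/2$ with probability $1-O(1/T)$. For the second, condition on $(\sE',\mathsf U)$ and apply Lemma \ref{lem:weight} with centre $\hat f$. Both $\hat w'-2\kappa$ and $\hat w-2\kappa$ belong to $\mathcal W$. For the third, condition on $\mathsf U$. Then $\sE'$ is independent of the last component, and we apply Proposition \ref{prop:key} to it with centre $\hat f$.

In each step the kernels depend only on the retained observations. Their errors are $O(T^{-c})$ outside the exceptional events of Proposition \ref{prop:pilot}, which have probability $O(T^{-c})$.
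\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
There is $\epsilon>0$ such that, for infinitely many $n$, some $f^*\in\Theta$ satisfies
\[
\Gamma:=v^{-1}\sum_{A\in\cP_n}\E_{f^*}O_A^2\ge2^{(2+\epsilon)n},\qquad v=v_n .
\]
All limits below are taken along these $n$.

\medskip\noindent\emph{Step 1: many cells receive a long visit.}
Group the cells according to their indices modulo $3$. One of the $3^m$ groups, say $\mathcal C$, carries at least a fraction $3^{-m}$ of the sum above. Terms with $O_A<v$ contribute at most $v$ to $\sum_AO_A^2$, and $[v/2,1]$ contains $O(n)$ dyadic numbers. So there is a dyadic $s\in[v/2,1]$ such that
\[
\Psi=s\cdot\#\{A\in\mathcal C:O_A\ge s\}\in[0,1]\qquad\text{satisfies}\qquad\E_{f^*}\Psi\ge c\,\Gamma v/(ns).
\]
By Lemma \ref{lem:mix}(c), the same bound, with a smaller $c$, holds for every $f\in\Theta$ with $\|f-f^*\|_\infty\lesssim1/n$. The rest of this step is uniform in such $f$.

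Put $T=\lfloor s/(vn^4)\rfloor$. Since $\Psi\le1$, we have $T\gtrsim\Gamma/n^5\to\infty$. For $A\in\mathcal C$, let $r_A$ be the number of intervals $[j,j+1]\subset[0,T]$ in which the path spends time at least $s$ in $A$. Then
\[
\bar r:=\E_f\sum_Ar_A=T\,\E_f\Psi/s\gtrsim\Gamma/(sn^5),\qquad\E_fr_A\lesssim Tv/s\le1 .
\]
Apply Lemma \ref{lem:mix}(a), with $r$ a large multiple of $n$, to $\Psi$ and to each $\mathbf 1\{O_A\ge s\}$. This gives
\[
\Var_f\Big(s\sum_Ar_A\Big)\lesssim ns\bar r,\qquad\E_f\sum_Ar_A^2\lesssim n\bar r .
\]
As $s\bar r/n\to\infty$, with probability tending to one we have $\sum r_A\ge\bar r/2$ and $\sum r_A^2\le n^2\bar r$. By the Cauchy--Schwarz inequality, at least $\bar r/(4n^2)$ cells then have $r_A\ge1$. Hence, with probability tending to one, at least
\[
k=\lfloor c\,\Gamma/(sn^7)\rfloor
\]
cells of $\mathcal C$ are occupied for a time at least $s$ before $T$.

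\medskip\noindent\emph{Step 2: a decision problem.}
For $A\in\mathcal C$, let $\psi_A$ be a rescaled copy of a fixed smooth bump, restricted to $D$. We require $|\psi_A|\le1$, $\psi_A=e_1$ on $A$, and support inside the threefold enlargement of $A$. The supports are disjoint, and $c2^{-n}\sum_A\theta_A\psi_A\in\Theta$ for all signs $\theta_A$. Put
\[
u=\frac{\sqrt s}n,\qquad\ep=\frac{3n}{u\sqrt k}\asymp\frac{n^{11/2}}{\sqrt\Gamma},\qquad f_0=\Big(1-\frac1n\Big)f^*,\qquad f_\theta=f_0+\ep\sum_{A\in\mathcal C}\theta_A\psi_A .
\]
Since $\ep=o(2^{-n}/n)$ and $\Theta$ is convex, $f_\theta\in\Theta$. Step 1 applies to every $f_\theta$.

Let $\theta$ be uniform on $\{\pm1\}^{\mathcal C}$. A decision is a vector $\hat\theta\in\{-1,0,1\}^{\mathcal C}$ with at most $k$ nonzero entries. It \emph{succeeds} if $\sum_A\hat\theta_A\theta_A\ge n\sqrt k$.

\medskip\noindent\emph{Step 3: the diffusion succeeds.}
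Consider the observable processes
\begin{equation}\label{eq:NA}
N_A(t)=\int_0^t\psi_A(\xi_r)^\top a(Z_r)^{-1}\big(\mathrm d\Xi_r-f_0(\xi_r)\dd r\big).
\end{equation}
Under $f_\theta$, $N_A$ is a Brownian motion with drift $\ep\theta_A$, run with the clock $\langle N_A\rangle$. This clock is at least a constant times the occupation time of $A$. By Anderson's inequality and the small ball estimate for Brownian motion, the probability that $A$ is occupied for time $s$ while $|N_A|$ stays below $u$ is at most $2e^{-cs/u^2}=2e^{-cn^2}$. There are at most $2^{Cn}$ cells. So, by Step 1, with probability tending to one at least $k$ of the processes $|N_A|$ reach $u$ before $T$.

For the first $k$ cells to do so, with ties broken in a fixed order, let $\hat\theta_A$ be the sign of $N_A$ at its hitting time. Put $\hat\theta_A=0$ for all other cells.

By Lemma \ref{lem:mix}(b), we may replace all initial laws by $\mu_{f_0}$, at a cost of $o(1)$. The likelihood with respect to $f_0$ is then $\prod_A\exp(\ep\theta_AN_A-\ep^2\langle N_A\rangle/2)$. Given the path up to any stopping time, the signs $\theta_A$ are therefore independent, with means $\tanh(\ep N_A)$. It follows that the variables $\hat\theta_A\theta_A-|\hat\theta_A|\tanh(\ep u)$ are centred. They are also orthogonal, as one sees by conditioning at the later of two hitting times. Their sum thus has second moment at most $k$. Since $k\tanh(\ep u)\ge2n\sqrt k$ for large $n$, Chebyshev's inequality shows that the probability of success tends to one.

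\medskip\noindent\emph{Step 4: white noise fails.}
The experiment $\sW(KT)$ reduces to independent observations $U_A\sim N(\theta_Am_A,1)$, where $m_A^2\lesssim T\ep^2v\lesssim1/k$. With probability tending to one, $\max_A|U_A|\lesssim\sqrt n$. The posterior means $\tanh(m_AU_A)$ are then $O(\sqrt{n/k})$. For any decision, $\sum_A\hat\theta_A\theta_A$ then has posterior mean $O(\sqrt{nk})$ and posterior variance at most $k$. The probability of success tends to zero, uniformly over all decision rules.

The deficiency $\mathfrak d(\sW(KT),\sE_T)$ is at least the difference of the two optimal success probabilities, so it tends to one. The last claim of the theorem follows because $\sG_T$ can be simulated from $\sW(T/\kappa)$.
\end{proof}

\section{Proofs for Section \ref{sec:kin}}

Let $\mathcal N_n(T)$ be the number of cells of $\cP_n$ visited by $\xi$ during $[0,T]$.

\begin{lemma}\label{lem:cover}
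For $T\ge1$, $\E_0\,\mathcal N_n(T)\lesssim T/S_n$.
\end{lemma}
\begin{proof}
In the force model, $\mathcal N_n(T)\lesssim1+h_1^{-1}\int_0^T|Y_t|\dd t$, and $\E_0|Y_0|\le\mu_0(\cV)<\infty$.

In the full model, divide $[0,T]$ into intervals of length $s\le h_1$. In each of them, apply the strong Markov property at the first entrance into $D$. The coefficients are Lipschitz and $D$ is bounded. So the subsequent oscillations of $X$ and $Y$ in that interval are $O(s)$ and $O(\sqrt s)$, respectively, in every $L^r$. The mean number of cells visited in one interval is thus $O((1+\sqrt s/h_2)^d)$. Take $s=h_1$ if $d=1$, and $s=h_1\wedge h_2^2$ if $d\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:soj}]
The lower bound follows from Lemma \ref{lem:cover} and
\[
c\le\Big(\E_0\sum_AO_A\Big)^2\le\E_0\,\mathcal N_n(1)\cdot\E_0\sum_AO_A^2 .
\]

For the upper bound, let $\pi(t)$ be the $\PP_f$-probability that $\xi_0$ and $\xi_t$ lie in the same cell. Then $\sum_A\E_fO_A^2\le2\int_0^1\pi(t)\dd t$. Fix $z=(x,y)$ with $\xi(z)\in D$, and let $t\le1$. We claim that
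\[
|x_t-x|\vee t^{3/2}\gtrsim t(|y|\wedge1).
\]
This is clear if $\sqrt t\ge c(|y|\wedge1)$. Otherwise, for small $c$, \eqref{eq:flow} gives $|x_t-x|\ge t|y|/2$.

A Gaussian vector with mean $\mathbf m$ and covariance $\varsigma^2\mathrm{Id}$ lies in the ball of radius $h$ around the origin with probability $O(h/(|\mathbf m|\vee\varsigma))$. This is seen by projecting on the direction of $\mathbf m$. The upper bound in \eqref{eq:heat} is a product of Gaussian kernels in $x'$ and $y'$. Starting from $z$, the probability of being in the same cell at time $t$ is therefore at most
\[
C\Big(1\wedge\frac{h_1}{t(|y|\wedge1)}\Big)\Big(1\wedge\frac{h_2}{\sqrt t}\Big)^d,
\]
where the last factor is omitted in the force model. We integrate over $\mu_f$, using the boundedness of $\rho_f$ on $\{|y|\le1\}$, and find
\[
\pi(t)\lesssim(n+1)\Big(1\wedge\frac{h_1}t\Big)\Big(1\wedge\frac{h_2}{\sqrt t}\Big)^d .
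\]
The integral over $[0,1]$ of the product of the last two factors is always $O((n+1)h_1)$. In the full model it is also $O((n+1)h_2^2)$ if $d\ge2$, and $O(h_2\sqrt{h_1})$ if $d=1$. This proves the upper bound. Formula \eqref{eq:gammakin} follows from $v_n\asymp(h_1h_2)^d$ in the full model and $v_n\asymp h_1^d$ in the force model. Note that $S_n/v_n\asymp2^{\gamma n}$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kin}]
If $\gamma<2$, apply Lemma \ref{lem:tilde} and Theorem \ref{thm:main}(a). Now let $\gamma\ge2$. Since $\sG_T$ contains $\sW(\kappa T)$, it suffices to prove \eqref{eq:neg}.

Fix a small $\lambda\in(0,1]$, and choose $n$ with $\lambda\le T4^{-n}<4\lambda$. Let $\mathcal C$ be the set of cells of $\cP_n$ contained in a fixed subcube of $D$. In the full model, we take this subcube at positive distance from $\{y=0\}$. Then $J=\#\mathcal C\asymp1/v_n$. Let $\psi_A$ be a rescaled copy, supported in $A$, of a fixed smooth gradient field which is not identically zero. Put
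\[
f_\theta=\ep\sum_{A\in\mathcal C}\theta_A\psi_A\in\Theta,\qquad\ep=c2^{-n},\qquad\theta\in\{\pm1\}^{\mathcal C}.
\]
In the force model, $f_\theta$ is a gradient. In the full model, $f_\theta=-\tilde cy$ with the bounded matrix $\tilde c=-f_\theta y^\top/|y|^2$.

Let $\theta$ be uniform. A decision $\hat\theta\in\{\pm1\}^{\mathcal C}$ earns the payoff $\varphi(J^{-1/2}\sum_A\hat\theta_A\theta_A)$, where $\varphi(x)=(-1)\vee(x\wedge1)$.

In $\sW(KT)$, let $\hat\theta_A$ be the sign of $\int\psi_A\cdot\mathrm dU$. The products $\hat\theta_A\theta_A$ are independent and identically distributed, with mean of order $\sqrt{K\lambda/J}$. By the central limit theorem, the expected payoff is at least $c\sqrt{K\lambda}-o(1)$ if $K\lambda\le1$.

In $\sE_T$, replace the initial laws by $\mu_0$, at a cost of $o(1)$. Define $N_A=N_A(T)$ by \eqref{eq:NA} with $f_0=0$. The posterior makes the signs independent, with means $\tanh(\ep N_A)$. Given the data, couple them with independent uniform signs, so that the $A$-th signs differ with probability $|\tanh(\ep N_A)|/2$. Uniform signs give expected payoff zero, and $\varphi$ is $1$-Lipschitz. Hence the posterior expected payoff of any decision is at most $2Q$, where
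\[
Q=1\wedge J^{-1/2}\sum_A\ep|N_A| .
\]
We have $N_A=0$ for every unvisited cell. By Lemma \ref{lem:cover} and $\gamma\ge2$,
\[
\E_0\,\mathcal N_n(T)/J\lesssim Tv_n/S_n\asymp T2^{-\gamma n}\lesssim\lambda .
\]
Also $\E_0\sum_A\ep^2N_A^2\lesssim T\ep^2\lesssim\lambda$. The Cauchy--Schwarz inequality gives $\E_0Q\lesssim\lambda$. The likelihood ratio of each $f_\theta$ with respect to $\PP_0$ has $L^4(\PP_0)$-norm at most $e^{CT\ep^2}\le C$. By H\"older's inequality and $0\le Q\le1$, the expected payoff is at most $C(\E_0Q)^{3/4}+o(1)\le C\lambda^{3/4}+o(1)$.

Since the payoff takes values in $[-1,1]$, we conclude that
\[
\liminf_{T\to\infty}\mathfrak d\big(\sE_T,\sW(KT)\big)\ge\tfrac12\big(c\sqrt{K\lambda}-C\lambda^{3/4}\big),
\]
and the right-hand side is positive for small $\lambda$.
\end{proof}

\end{document}
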